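# Exact covariances, Gaussian fluctuations and hyperuniformity for confined Schrödinger operators with white noise in dimensions 1, 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djellouli and Gaudreau Lamarre found the order of magnitude of the heat-trace covariance of $H=-\frac12\Delta+V+\xi$ for $d\le2$. We find its exact asymptotics, uniformly in the ratio of the two times. We extend the covariance formula to smooth spectral statistics in $d\le3$ and prove a central limit theorem for the heat trace. We also prove their conjecture that the eigenvalue counting function is hyperuniform for $d=1,2,3$.

## 1. Background and results

Let $d\in\{1,2,3\}$, let $\xi$ be white noise on $\mathbb R^d$, and put $H_0=-\frac12\Delta+V$. Throughout, $V_+$ is locally Kato and $V(x)\ge a|x|^\kappa-a'$ with $a,\kappa>0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We sometimes assume:

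- **(U)** $V(x)\le C\langle x\rangle^\kappa$.
- **(R)** (U) holds, and for some $\kappa'\in[0,\kappa)$ we have $|V(x)-V(y)|\le C\langle x\rangle^{\kappa'}$ whenever $|x-y|\le1$.

The renormalised operator $H=H_0+\xi$ is constructed in Proposition 6. For $d\le 2$ its heat trace is the one studied in [1]. Let $\lambda_n,\psi_n,N$ be its eigenvalues, real orthonormal eigenfunctions and counting function. An index $0$ refers to $H_0$. For $0<s\le t$ set

$$\mathcal C(s,t)=\operatorname{Cov}(\operatorname{Tr}e^{-sH},\operatorname{Tr}e^{-tH}),\qquad \Theta(s,t)=(st)^{1-d/2}t^{-d/\kappa},\qquad \alpha=\tfrac d2+\tfrac d\kappa .$$

Constants $c,C$ may depend on $d$, $V$ and fixed test functions.

### Previous results

The best result I know is [1, Theorem 1.4]: for $d\le2$ and small $t$, one has $\mathcal C\lesssim\Theta$, and $\mathcal C\asymp\Theta$ under (U). It extends earlier upper bounds such as that of [2]. It gives no constant and no limit law, and it excludes $d=3$, where the heat trace has no moments. Conjecture 1.16 and Problem 1.17 of [1] ask for a construction of $N$ and a proof that

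$$R_{\rm h}(\lambda)=\operatorname{Var}N(\lambda)/\mathbb EN(\lambda)\to0$$

at an explicit rate, for $d=1,2,3$.

Constructions of $H$ with first-order Weyl laws are known on bounded domains [3] and, recently, for the harmonic potential [4]. Exact fluctuation results are known in special one-dimensional models, such as the $\beta=2$ stochastic Airy operator [2] and a finite interval [5].

### New results

Put $k_t(x)=e^{-tH_0}(x,x)$ and $G(s,t)=st\int k_sk_t\,dx$. The following statements hold for $0<s\le t\le t_0$, with $t_0$ small.

**Theorem 1 (exact covariance).**

(a) Let $d\le2$, $\ell_1(t)=1$ and $\ell_2(t)=t^{t/2\pi}$. Then
$$|\mathcal C(s,t)-\ell_d(s)\ell_d(t)G(s,t)|\le C\,t^{2-d/2}\,\Theta(s,t).$$

(b) Let $d\le3$. Then $G\le C\Theta$. Under (U), $G\asymp\Theta$. Under (R),
$$G(s,t)=\big(1+O(t^{1-\kappa'/\kappa})\big)\frac{(st)^{1-d/2}}{(2\pi)^d}\int e^{-(s+t)V(x)}dx .$$

This contains the main theorem of [1]. For $V=a|x|^\kappa$ it shows that the correlation of the two traces is asymptotic to $(2\sqrt{st}/(s+t))^{d/\kappa}$, uniformly in $s/t$.

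Let $\mathcal T$ be the class of real functions $f$ with $f'$ Schwartz and $f(+\infty)=0$. Put $\gamma^0_{f,t}(x)=f'(tH_0)(x,x)$.

**Theorem 2 (dimensions $d\le3$ and Gaussian limits).** There is $\theta>0$ such that, for $f,g\in\mathcal T$:

(a) $\big|\operatorname{Cov}(\operatorname{Tr}f(sH),\operatorname{Tr}g(tH))-st\langle\gamma^0_{f,s},\gamma^0_{g,t}\rangle\big|\le Ct^\theta\Theta(s,t)$.

(b) $\operatorname{Var}\big(\operatorname{Tr}f(tH)-t\,\xi(\gamma^0_{f,t})\big)\le Ct^\theta\Theta(t,t)$.

(c) Under (U), there are numbers $\bar T_t$ such that $T_t=(\operatorname{Tr}e^{-tH}-\bar T_t)/\sqrt{G(t,t)}$ is within Kolmogorov distance $Ct^{\theta/3}$ of a standard normal variable. If $V=a|x|^\kappa$, then as $t\to0$ the process $(T_{te^u})_{u\in\mathbb R}$ converges in finite-dimensional distributions to the centred Gaussian process with covariance $\cosh(\frac{u-u'}2)^{-d/\kappa}$.

**Theorem 3 (hyperuniformity).** Let $d\le3$ and assume (U). For large $\lambda$, $\mathbb EN(\lambda)\asymp\lambda^\alpha$, and:

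(a) $R_{\rm h}(\lambda)\le C(\log\log\lambda)^{-1/2}$. Under (R), $R_{\rm h}(\lambda)\le C(\log\lambda)^{-1/2}$.

(b) For each sufficiently large fixed $M$,
$$c\,\lambda^{-(4-d)/2}\le\frac1\lambda\int_\lambda^{M\lambda}R_{\rm h}(E)\,dE\le C\,\lambda^{-(4-d)/4}.$$

Thus the conjectured vanishing holds in all three dimensions. I do not determine its sharp rate, nor do I address the conjecture of [1] on correlations of $N$.

## 2. Proof of Theorem 1

Let $B,\bar B$ be independent Brownian bridges from $0$ to $0$ of durations $t$ and $s$. Let $p_\varepsilon$ be the Gaussian kernel of variance $\varepsilon$. Put

$$U(z)=\int e^{-\int_0^tV(x+B_u)du-\int_0^sV(x+z+\bar B_v)dv}dx,\qquad I_\varepsilon(z)=\int_0^t\!\!\int_0^sp_\varepsilon(B_u-\bar B_v-z)\,dv\,du .$$

For $d\le2$ and small $t$ we use the following facts from [1, Propositions 3.4, 3.9–3.13, 4.2 and §4.2].

- $I_\varepsilon(z)\to I(z)$ in probability, and $\int\mathbb EI(z)\,dz=st$.
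- Uniformly in $z$, $\mathbb Ee^{4I(z)}\le C$ and $\|I(z)\|_{L^8}\le C(st)^{1-d/4}$.
- One has
$$\mathcal C(s,t)=\frac{\ell_d(s)\ell_d(t)}{(2\pi)^d(st)^{d/2}}\,\mathbb E\int U(z)\,e^{S}(e^{I(z)}-1)\,dz. \tag{1}$$
The self-intersection term $S$ does not depend on $z$. It has the law of $t^{2-d/2}S_1+s^{2-d/2}S_2$, where $S_1,S_2$ are i.i.d. and integrable, and $\mathbb Ee^{cS_1}<\infty$ for some $c>0$.

**(a)** Jensen's inequality gives $U(z)\le C\int e^{-tV}\le Ct^{-d/\kappa}$. By the Feynman–Kac formula and the semigroup property,

$$(2\pi)^{-d}(st)^{-d/2}\,\mathbb E\int UI_\varepsilon\,dz=st\iint k_t(x)p_\varepsilon(x-y)k_s(y)\,dx\,dy .$$

Since $\int I_\varepsilon\,dz=st$, Scheffé's lemma gives $I_\varepsilon\to I$ in $L^1(dz\,d\mathbb P)$. Hence

$$(2\pi)^{-d}(st)^{-d/2}\,\mathbb E\int UI\,dz=G(s,t). \tag{2}$$

To compare (1) and (2), use

$$|e^S(e^I-1)-I|\le|e^S-1|\,I+e^{S+I}I^2 .$$

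Almost surely $\int I\,dz=st$. So the first term has $dz\,d\mathbb P$-integral $st\,\mathbb E|e^S-1|\le Cst\,t^{2-d/2}$.

The variable $I(z)$ vanishes if $|z|>\sup|B|+\sup|\bar B|$. By Hölder's inequality,

$$\mathbb E\,e^{S+I(z)}I(z)^2\le\|e^S\|_4\|e^{I(z)}\|_4\|I(z)\|_8^2\,\mathbb P(I(z)\ne0)^{1/4}\le C(st)^{2-d/2}e^{-c|z|^2/t}.$$

Its integral is at most $C(st)^{2-d/2}t^{d/2}\le Cst\,t^{2-d/2}$. With the bound on $U$, this proves (a).

**(b)** In every dimension, $G=(2\pi)^{-d}(st)^{1-d/2}\mathbb EU(0)$, and Jensen's inequality gives $U(0)\le\int e^{-(s+t)V}$. With probability $1-O(t)$ both bridges stay in the unit ball. On that event, (U) gives $U(0)\ge ct^{-d/\kappa}$, and (R) gives

$$U(0)\ge\int e^{-(s+t)V}(1-Ct\langle x\rangle^{\kappa'})\,dx\ge\int e^{-(s+t)V}dx-Ct^{1-\kappa'/\kappa-d/\kappa}.\qquad\square$$

## 3. Deterministic estimates

From now on $\lambda\ge\lambda_*$, a large constant. Put $w=w_\lambda=1+\langle x\rangle^\kappa/\lambda$, so that $V+\lambda\ge c\lambda w$. Let $Q_0$ be the form of $H_0+\lambda$, with domain $\mathcal D$. Dirichlet–Neumann bracketing gives $N_0(\lambda)\le C\lambda^\alpha$, and $N_0(\lambda)\asymp\lambda^\alpha$ under (U).

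Call $H$ **$(\lambda,\delta)$-tame** if the form $Q$ of $H+\lambda$ has domain $e^W\mathcal D$ and

$$Q(e^Wv)=\int e^{2W}\big(\tfrac12|\nabla v|^2+(V+\lambda)v^2\big)+b\cdot\nabla(v^2)+qv^2, \tag{3}$$

where $|W|\le\delta$ and $|b|^2+|q|\le\delta^2\lambda w^{1/4}$. These bounds and Young's inequality give

$$Q(e^Wv)=(1+O(\delta))\,Q_0(v). \tag{4}$$

So for small $\delta$, every such triple $(W,b,q)$ defines a self-adjoint operator with compact resolvent. The operator $H_0$ is itself tame.

Write $\mathsf R=\lambda(H+\lambda)^{-1}$ and $\tau_n=1+\lambda_n/\lambda$. Partition $\mathbb R^d$ into cubes of side $h$, with centres $x_j$ and $L^2$-normalised indicators $e_j$. Let $\Pi_h$ be the projection onto the closed span of the $e_j$.

**Lemma 4.** Suppose $H$ is $(\lambda,\delta)$-tame with $\delta$ small.

(i) We have $\tau_n=(1+O(\delta))\tau_n^0\ge\frac12$, and
$$\sum_n\tau_n^{-\alpha-1}\le C\lambda^\alpha,\qquad\|\mathsf R-\mathsf R_0\|\le C\delta,\qquad\int w\psi_n^2\le C\tau_n.$$

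(ii) If $0<\zeta\le1$ and $|\nabla\zeta|\le\sqrt\lambda\,\zeta$, then
$$\|(1-\Pi_h)\zeta\psi_n\|\le C(h\sqrt\lambda+\delta)\,\tau_n^{1/2}\|\zeta\psi_n\|.$$

(iii) If $u\in D(H)$ and $r=\lambda^{-1/2}w(x)^{-1/8}$, then
$$\operatorname*{ess\,sup}_{B(x,r)}u^2\le C\lambda^{d/2}w(x)^{1/2}\int_{B(x,2r)}\big(u^2+|\mathsf R^{-1}u|^2\big).$$
In particular, $\sum_n\tau_n^{-2}\psi_n^2\le C\lambda^{d/2}w^{1/2}$ almost everywhere.

*Proof.* (i) By (4), $\mathsf R$ lies between the two operators $(1\pm C\delta)e^W\mathsf R_0e^W$. The other claims follow from (4), min–max and the bound on $N_0$.

(ii) Let $u=e^Wv$. Poincaré's inequality on cubes gives
$$\|(1-\Pi_h)u\|\le Ch\|\nabla v\|+C\delta\|v\|\le C(h\sqrt\lambda+\delta)\,(Q(u)/\lambda)^{1/2}.$$
Formula (3) gives the localisation identity $Q(\zeta u)=Q(u,\zeta^2u)+\frac12\|u\nabla\zeta\|^2$. Hence $Q(\zeta\psi_n)\le2\lambda\tau_n\|\zeta\psi_n\|^2$.

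(iii) Let $u=e^Wv$ and $0\le\chi\in C_c^\infty$. Test the equation for $u$ against $e^W\chi v/\sqrt{v^2+\epsilon}$. Drop the two nonnegative terms containing $V+\lambda$ and $|\nabla v|^2$, and let $\epsilon\to0$. This gives
$$\int\tfrac12e^{2W}\nabla|v|\cdot\nabla\chi+b\cdot\nabla(|v|\chi)+q|v|\chi\le\int e^W|(H+\lambda)u|\,\chi .$$
On $B(x,2r)$ we have $r|b|+r^2|q|\le C$. The local maximum principle [6, Theorem 8.17], with an $L^2$ right-hand side (allowed since $d\le 3$), gives
$$\operatorname*{ess\,sup}_{B(x,r)}v^2\le Cr^{-d}\int_{B(x,2r)}\big(v^2+r^4|(H+\lambda)u|^2\big).$$
This implies the first claim. For the second, take $u=\sum c_n\tau_n^{-1}\psi_n$ and maximise over finite rational sequences with $\sum c_n^2\le1$. $\square$

## 4. Construction of $H$

We use the exponential transform of [7, 8, 3, 9]. Removing low frequencies at a random scale follows [3]. We need quantitative bounds on all of $\mathbb R^d$, so we give the proof. Let $\xi_\varepsilon=p_{\varepsilon/2}*\xi$, and let $C^a$ denote the Hölder–Besov spaces.

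**Lemma 5.** There are constants $c_\varepsilon$ and jointly stationary smooth fields $X,X_2$ depending on $\varepsilon$, with $X$ Gaussian, with the following property. Put $W_0=X+X_2$ and
$$Y=e^{2X}\big(\xi_\varepsilon+c_\varepsilon-\tfrac12\Delta W_0-\tfrac12|\nabla W_0|^2\big).$$
Then $(X,X_2,Y)$ converges as $\varepsilon\to0$ in $L^p(\Omega;C^{1/3}\times C^{5/6}\times C^{-2/3})$, on every ball and for every $p<\infty$. One may take $c_\varepsilon=0$ if $d=1$ and $c_\varepsilon=\frac1{2\pi}\log\frac1\varepsilon$ if $d=2$.

*Proof.* If $d=1$, take $X=X_2=0$, since white noise has every regularity below $-\frac12$.

Otherwise let $K=(1-\frac12\Delta)^{-1}$, with symbol $\mathsf m(k)=(1+|k|^2/2)^{-1}$, and put $X=-K\xi_\varepsilon$. Its spectral measure $\nu$ is even and has density at most $C\langle k\rangle^{-4}$. Write

$$\mathcal I_n(f)(x)=\int e^{i(k_1+\dots+k_n)\cdot x}f(k_1,\dots,k_n):\!\hat X(dk_1)\cdots\hat X(dk_n)\!:\,.$$

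Say that this field has *decay $a$* if

$$\int_{k_1+\dots+k_n=k}\sup_\varepsilon|f|^2\prod_i\langle k_i\rangle^{-4}\le A^2\langle k\rangle^{-a}. \tag{5}$$

By hypercontractivity, its $j$-th Littlewood–Paley block then has pointwise $L^p(\Omega)$ norm at most $C_p^n\sqrt{n!}\,A\,2^{j(d-a)/2}$. All kernels below converge pointwise as $\varepsilon\to0$. Dominated convergence and Besov embedding therefore give local convergence in $L^p(\Omega;C^{a'})$ for every $a'<(a-d)/2$.

Under a Wick product $\diamond$, the left sides of (5) are convolved. We write $a-$ for any number slightly below $a$, and similarly $a+$. The fields $X$ and $\nabla X$ have decays $4$ and $2$. By Fernique's theorem, $\mathcal E=e^{2X}$ converges locally in $L^p(\Omega;C^{1/3})$.

*The case $d=2$.* Take $X_2=0$. Then
$$Y=\mathcal E\,\big(-X-\tfrac12\!:\!|\nabla X|^2\!:+\,c_\varepsilon-\tfrac12\mathbb E|\nabla X|^2\big).$$
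The Wick square has decay $2-$, hence regularity $0-$, so it can be multiplied by $\mathcal E$. The constant converges, because $\frac12\mathbb E|\nabla X|^2=\frac1{2\pi}\int_0^\infty y(1+y)^{-2}e^{-\varepsilon y}dy$.

*The case $d=3$.* Take $X_2=\frac12K\!:\!|\nabla X|^2\!:$ and $c_\varepsilon=\frac12\mathbb E(|\nabla X|^2+|\nabla X_2|^2)$. Then

$$Y=-\mathcal E\,\big(W_0+\tfrac12(|\nabla X_2|^2-\mathbb E|\nabla X_2|^2)\big)-\tfrac12\nabla\mathcal E\cdot\nabla X_2. \tag{6}$$

We use the bound $\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-a'}\lesssim\langle\cdot\rangle^{3-a-a'}$ for $a,a'<3<a+a'$, which holds with a logarithmic loss if an exponent equals $3$. It shows that $X_2$ has decay $5$. Likewise $\nabla X_2=\mathcal I_2(\mathsf g)$ has decay $3$, where

$$\mathsf g(k,l)=-\tfrac i2(k+l)\,\mathsf m(k+l)\,(k\cdot l),\qquad|\mathsf g|\le C\langle k\rangle\langle l\rangle/\langle k+l\rangle .$$

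The fourth chaos of $|\nabla X_2|^2$ has decay $3-$. Its second chaos has kernel $4\int\mathsf g(k_1,l)\cdot\mathsf g(k_2,-l)\,\nu(dl)$, which is $O(\langle k_1\rangle^{1/2}\langle k_2\rangle^{1/2})$ by Cauchy–Schwarz. So it also has decay $3-$. This handles the first term of (6).

For the second term, note that $\nabla\mathcal E=2\mathcal E\diamond\nabla X$, and that $\iint\mathsf g\,d\nu\,d\nu=0$ by oddness. Wick's product formula gives

$$\nabla\mathcal E\cdot\nabla X_2=\mathcal E\diamond\Big[2\nabla X\diamond\big(\nabla X_2+4\mathcal I_1(f_1)\big)-4i\,\mathcal I_1(f_2)-4if_3\Big], \tag{7}$$

where
$$f_1(k)=\int\mathsf g(k,l)\,\nu(dl),\qquad f_2(k)=\int l\cdot\mathsf g(k,l)\,\nu(dl),\qquad f_3=\iint(k+l)\cdot\mathsf g\,d\nu\,d\nu.$$

The convolution bound gives $|f_1|\lesssim\langle k\rangle^{0+}$. Since $\int l\,\nu(dl)=0$, we may subtract $2$ from the factor $l\cdot(k+l)\mathsf m(k+l)$ in $f_2$. The result is
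$$-(2+k\cdot(k+l))\,\mathsf m(k+l)=O(\langle k\rangle/\langle k+l\rangle),$$
so $|f_2|\lesssim\langle k\rangle^{1+}$. The same cancellation gives $f_3=i\iint\mathsf m(k+l)(k\cdot l)\,d\nu\,d\nu$. After these cancellations, all three integrals converge absolutely at $\varepsilon=0$.

Thus the bracket in (7) is a convergent constant plus fields of chaos order at most $3$ and decay $2-$. Expand $\mathcal E=e^{2\mathbb EX^2}\sum_n\frac{2^n}{n!}\!:\!X^n\!:$. Each convolution with $\langle k\rangle^{-4}$ preserves decay $2-$ at the cost of a fixed factor. Since $\sum_nC^n\sqrt{(n+3)!}/n!<\infty$, the field (7) converges in every regularity below $-\frac12$. $\square$

**Proposition 6.** The operators $H_\varepsilon=H_0+\xi_\varepsilon+c_\varepsilon$ converge in probability, in the norm resolvent sense, to an operator $H$. There are $\beta\in(0,1)$ and a random variable $\Lambda\ge\lambda_*$ with all moments finite such that, almost surely, $H$ is $(\lambda,\lambda^{-\beta})$-tame for every $\lambda\ge\Lambda$.

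*Proof.* For $z\in\mathbb Z^d$, take norms on $B(z,10)$ and set
$$M_z^\varepsilon=e^{\|X\|_\infty}+\|W_0\|_{C^{1/3}}+\|X_2\|_{C^{5/6}}+\|Y\|_{C^{-2/3}}.$$
Fix $\sigma>0$. By stationarity and summation over $z$, the variable $Z^\varepsilon=\sup_z\langle z\rangle^{-\sigma}M^\varepsilon_z$ converges in every $L^p$ to some $Z$. Any sequence $\varepsilon\to0$ has a subsequence along which, almost surely, the fields converge locally and $Z^\varepsilon\le2Z$ eventually. We work along such a subsequence.

Let $\chi_z=\chi(\cdot-z)$ be a smooth nonnegative partition of unity with $\chi$ supported in $B(0,2)$. Let $\varrho_r$ be a nonnegative mollifier supported in $B(0,r)$. Given $\delta\in(0,1)$, put

$$A_z=2Z\langle z\rangle^{2\sigma}/\delta,\qquad S=\sum_z\chi_z\,(\varrho_{A_z^{-3}}*W_0),\qquad W=W_0-S .$$

Then $|W|\le\delta\sum_z\chi_z\langle z\rangle^{-\sigma}\le\delta$. For $v\in C_c^\infty$, integration by parts shows that the form of $H_\varepsilon+\lambda$ at $e^Wv$ equals the first term of (3) plus $\int\tilde Yv^2$, where

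$$\begin{aligned}\tilde Y&=e^{2W}\big(\xi_\varepsilon+c_\varepsilon-\tfrac12\Delta W-\tfrac12|\nabla W|^2\big)\\&=e^{2(X_2-S)}Y+\tfrac12\operatorname{div}(e^{2W}\nabla S)+\tfrac12e^{2W}|\nabla S|^2 .\end{aligned}$$

Near $z$, $|\nabla S|$ is bounded by a polynomial in $A_z$. So is the $C^{5/6}$ norm of $e^{2(X_2-S)}$, because $X_2-S=W-X$. Since $\frac56>\frac23$, the same holds for the $C^{-2/3}$ norm of $Y_z=\chi_ze^{2(X_2-S)}Y$.

Write $Y_z=q_z-\operatorname{div}\nabla q_z$ with $q_z=(1-\Delta)^{-1}Y_z\in C^{4/3}$. Multiply this identity by a cutoff equal to $1$ near $\operatorname{supp}\chi_z$ and sum over $z$. We obtain $\tilde Y=q-\operatorname{div}b$ with

$$|b|^2+|q|\le CA_z^{p_0}\quad\text{near }z,$$

for an absolute exponent $p_0\ge 1$.

Choose $\sigma=\kappa/(8p_0)$, $\beta=1/(2p_0+4)$ and $\delta=\lambda^{-\beta}$. The last bound is at most $CZ^{p_0}\delta^2\lambda^{3/4}w^{1/4}$. Since $C_c^\infty$ is a core for both forms, $H_\varepsilon$ is $(\lambda,\delta)$-tame for $\lambda\ge\Lambda:=\lambda_*+C'Z^{4p_0}$.

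The triples $(W,b,q)$ converge locally uniformly. By their bounds at infinity, the forms (3) converge uniformly on $\{Q_0(v)\le1\}$, and $W$ converges uniformly. By (4), the resolvents converge in norm to the resolvent of the operator defined by the limiting triple. That triple does not depend on the subsequence. The operator does not depend on $\lambda$, being the limit of $H_\varepsilon$. $\square$

For $d=1$ we have $W=0$, so $H$ is the usual form sum. For $d=2$, Lemma 4(i) and dominated convergence give $\operatorname{Tr}e^{-tH_\varepsilon}\to\operatorname{Tr}e^{-tH}$ in probability. So our traces agree with those of [1].

We also record a shift property. Let $e_1,\dots,e_n$ be bounded, compactly supported and orthonormal, and put $\omega_i=\xi(e_i)$. Then

$$H=H^\perp+\sum_i\omega_ie_i,\qquad H^\perp\text{ is a function of }\xi-\sum_i\omega_ie_i. \tag{8}$$

Indeed, along a subsequence, $H^\perp$ is the strong resolvent limit of $H_\varepsilon-\sum_i\omega_i\,p_{\varepsilon/2}*e_i$.

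Henceforth $\delta=\lambda^{-\beta}$ and $\mathcal G=\{\Lambda\le\lambda\}$. The probability of $\mathcal G^c$ decays faster than any power of $\lambda$.

## 5. Proof of Theorem 2

**Lemma 7.** For Schwartz $\phi$, put $\gamma=\sum_n\phi(\lambda_n/\lambda)\psi_n^2$, and define $\gamma^0$ likewise from $H_0$. On $\mathcal G$,

$$|\gamma|\le C\lambda^{d/2}w^{1/2},\qquad\int w|\gamma|\le C\lambda^\alpha, \tag{9}$$

$$\int_{|x|\le L}|\gamma-\gamma^0|\le C\lambda^{d/2-\beta/4}L^d(1+L^\kappa/\lambda)^{1/2}\qquad(L\ge1). \tag{10}$$

On the whole probability space, (9) holds with an extra factor $\Lambda^{\alpha+1}$. Also $\sum_n|f(\lambda_n/\lambda)|\le C(\lambda\Lambda)^\alpha$ for $f\in\mathcal T$.

*Proof.* Lemma 4(i) and (iii) give (9). For the last two assertions, apply them at $\bar\lambda=\max(\lambda,\Lambda)\le\lambda\Lambda$, noting that $w_{\bar\lambda}\le w_\lambda\le\Lambda w_{\bar\lambda}$.

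For (10), take $\zeta=e^{-|x|/L}$ and $h=\delta^{1/4}\lambda^{-1/2}$, and let $T=\zeta\phi(H/\lambda)\zeta$. Lemma 4(ii) and (iii) bound the trace norm:

$$\|(1-\Pi_h)T\|_1\le C\delta^{1/4}\sum_n|\phi(\lambda_n/\lambda)|\,\tau_n^{1/2}\|\zeta\psi_n\|^2\le C\delta^{1/4}\lambda^{d/2}\int\zeta^2w^{1/2}.$$

The same holds for $T_0=\zeta\phi(H_0/\lambda)\zeta$.

Next, $\phi(H/\lambda)=\Psi(\mathsf R)$ for a fixed $\Psi\in C_c^\infty(\mathbb R)$. Such a function is operator Lipschitz by Fourier inversion, so $\|\phi(H/\lambda)-\phi(H_0/\lambda)\|\le C\delta$. Therefore

$$\|\Pi_h(T-T_0)\|_1\le\sum_j\|(T-T_0)e_j\|\le C\delta(L/h)^d\le C\delta^{1/4}\lambda^{d/2}L^d .$$

Finally, $\int\zeta^2|\gamma-\gamma^0|\le\|T-T_0\|_1$. $\square$

**Lemma 8.** For $f\in\mathcal T$, the variable $F=\operatorname{Tr}f(H/\lambda)$ lies in the Gaussian Sobolev space $\mathbb D^{1,2}$. Its derivative is $DF=\gamma/\lambda$, where $\phi=f'$.

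*Proof.* By Lemma 7, $F$ and $\|\gamma\|_2$ are square integrable. Take an orthonormal basis $(e_i)$ of bounded compactly supported functions and use (8). For fixed $H^\perp$, first-order perturbation theory gives $\partial_{\omega_i}F=\langle\gamma,e_i\rangle/\lambda$. Termwise differentiation is justified because the eigenvalue branches move at bounded speed and $f'$ decays rapidly.

Thus $\mathbb E[F\mid\omega_1,\dots,\omega_n]$ has partial derivatives $\mathbb E[\langle\gamma,e_i\rangle/\lambda\mid\omega_1,\dots,\omega_n]$. Let $n\to\infty$ and use the closedness of $D$. $\square$

Let $\xi^r=r\xi+\sqrt{1-r^2}\,\tilde\xi$, where $\tilde\xi$ is an independent copy of $\xi$. A superscript $r$ means evaluation at $\xi^r$. Chaos expansion gives the standard identity

$$\operatorname{Cov}(F_1,F_2)=\int_0^1\mathbb E\langle DF_1,(DF_2)^r\rangle\,dr, \tag{11}$$

and hence the Poincaré inequality $\operatorname{Var}F\le\mathbb E\|DF\|^2$.

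**Proof of Theorem 2(a).** Put $\lambda=1/t\le\mu=1/s$. Let $\gamma$ correspond to $(g',\lambda,\xi)$ and $\tilde\gamma$ to $(f',\mu,\xi^r)$. By (11), it suffices to show, uniformly in $r$, that

$$\mathbb E\int|\gamma\tilde\gamma-\gamma^0\tilde\gamma^0|\le C\mu^{d/2}\lambda^{\alpha-\theta}. \tag{12}$$

The integral is always at most $C(\Lambda\Lambda^r)^{\alpha+1}\mu^{d/2}\lambda^\alpha$. So we may restrict to $\mathcal G\cap\mathcal G^r$, where Lemma 7 applies at both energies.

Let $\theta=\beta/(16(1+d/\kappa))$ and $L=\lambda^{(1+2\theta)/\kappa}$. For $|x|>L$ we have $w_\mu^{1/2}\le\lambda^{-\theta}w_\lambda$. By (9), this region contributes at most $C\mu^{d/2}\lambda^{\alpha-\theta}$.

For $|x|\le L$ we have $w_\mu\le w_\lambda\le C\lambda^{2\theta}$. Bound the integrand by $|\tilde\gamma||\gamma-\gamma^0|+|\gamma^0||\tilde\gamma-\tilde\gamma^0|$. By (9) and (10), this region contributes at most

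$$C(\lambda\mu)^{d/2}\lambda^{2\theta-\beta/4}L^d=C\mu^{d/2}\lambda^{\alpha-\beta/8}.$$

This proves (12).

**(b)** The same splitting gives $\mathbb E\|\gamma-\gamma^0\|_2^2\le C\lambda^{d/2+\alpha-\theta}$. Apply the Poincaré inequality to $F-\xi(\gamma^0)/\lambda$.

**(c)** Choose $f\in\mathcal T$ with $f(u)=e^{-u}$ for $u\ge-1$, and put $\bar T_t=\mathbb E\operatorname{Tr}f(tH)$. Then $\gamma^0_{f,t}=-k_t$, and $\operatorname{Tr}f(tH)=\operatorname{Tr}e^{-tH}$ on $\mathcal G$. By (b) and Theorem 1(b), on $\mathcal G$ we have

$$T_t=-\xi(k_t)/\|k_t\|_2+\mathrm{err}_t,\qquad\mathbb E\,\mathrm{err}_t^2\le Ct^\theta .$$

Chebyshev's inequality at level $t^{\theta/3}$ gives the Kolmogorov bound. The leading terms are jointly Gaussian, and Theorem 1(b) gives their limiting covariance. $\square$

## 6. Proof of Theorem 3

Lemma 7 gives $N(3\lambda)\le C(\lambda\Lambda)^\alpha$. On $\mathcal G$, Lemma 4(i) gives $N(3\lambda)\le C\lambda^\alpha$ and $N(\lambda)\ge N_0(\lambda/2)$. Hence $\mathbb EN(\lambda)\asymp\lambda^\alpha$.

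We first bound $\operatorname{Var}N$ by the density of states. The usual Wegner estimate then gives only $R_{\rm h}=O(1)$, and §6.3 improves on it.

### 6.1 Two tools

Take cubes of side $h=c_0\lambda^{-1/2}$, where $c_0$ is a small constant. Let $J$ index the cubes meeting $B(0,C_0\lambda^{1/\kappa})$, where $C_0$ is a large constant. Then $m=|J|\asymp\lambda^\alpha$.

**Lemma 9.** On $\mathcal G$, if $\lambda_n\le3\lambda$, then

$$\psi_n(x)^2\le C\lambda^{d/2}w(x)\sum_je^{-2\sqrt\lambda|x-x_j|}\langle e_j,\psi_n\rangle^2\quad\text{for a.e. }x, \tag{13}$$

$$\sum_{j\in J}\langle e_j,\psi_n\rangle^2\ge\tfrac18 . \tag{14}$$

*Proof.* Let $\zeta$ be as in Lemma 4(ii). On the $j$-th cube, $\zeta(x_j)/\zeta=1+O(c_0)$. That lemma therefore gives

$$\|\zeta\psi_n\|\le\Big(\sum_j\zeta(x_j)^2\langle e_j,\psi_n\rangle^2\Big)^{1/2}+C(c_0+\delta)\|\zeta\psi_n\| .$$

Absorbing the last term, we get $\|\zeta\psi_n\|^2\le4\sum_j\zeta(x_j)^2\langle e_j,\psi_n\rangle^2$.

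For (13), take $\zeta=e^{-\sqrt\lambda|\cdot-x|}$ and use Lemma 4(iii). For (14), take $\zeta=1$. The cubes outside $J$ contribute at most $C_0^{-\kappa}\int w\psi_n^2\le\frac18$. $\square$

The second tool is spectral averaging [10, Corollary 4.2]. If $A$ is self-adjoint, $\chi$ is an orthogonal projection, $e=\chi e$ is a unit vector and $g\ge0$, then
$$\int_{\mathbb R}\langle e,g(A+\tau\chi)e\rangle\,d\tau\le\int g.$$

We apply it to a single Gaussian mode, as in [11]. By (8), $H=H^\perp+\xi(e_j)e_j$, and multiplication by $e_j$ is $h^{-d/2}$ times a projection. Suppose $\xi(e_j)=\bar\omega+\sigma\omega$, where $H^\perp$ and $\bar\omega$ are $\mathcal F$-measurable, and $\omega$ is standard normal and independent of $\mathcal F$. Let $\varphi$ be the standard normal density. Then for $u\ge0$,

$$\mathbb E\big[u(\omega)\langle e_j,g(H)e_j\rangle\mid\mathcal F\big]\le\sigma^{-1}h^{d/2}\|u\varphi\|_\infty\int g. \tag{15}$$

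### 6.2 Variance and density of states

Let $\eta=\lambda^{-2\alpha-1}$. Fix a smooth probability density $g$ supported in $[-1,1]$, and put

$$g_E(y)=\eta^{-1}g((y-E)/\eta),\qquad\mathsf D(E)=\mathbb E[1_{\mathcal G}\operatorname{Tr}g_E(H)] .$$

**Proposition 10.** For $E\in[\lambda,2\lambda]$, $\ \operatorname{Var}N(E)\le C\lambda^{d/4}\mathsf D(E)+C/\lambda$.

*Proof.* Let $F=\sum_n\int_{\lambda_n}^\infty g_E$, and let $n_\eta$ be the number of eigenvalues in $[E-\eta,E+\eta]$. Then $|N(E)-F|\le n_\eta\le N(3\lambda)$. By (14) and (15), $\mathbb E[1_{\mathcal G}n_\eta]\le Cm\eta$. With the bounds on $N(3\lambda)$, this gives $\mathbb E(N(E)-F)^2\le C/\lambda$.

By Lemma 8, $DF=-\rho$, where $\rho=\sum_ng_E(\lambda_n)\psi_n^2\ge0$. Apply (11). We have $\rho\le C\eta^{-1}\gamma$ for a fixed Schwartz function $\phi\ge1_{[0,3]}$. So by Lemma 7 the complement of $\mathcal G\cap\mathcal G^r$ contributes $O(1/\lambda)$.

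By (13), and by (15) with $\sigma=\sqrt{1-r^2}$,

$$\mathbb E[1_{\mathcal G^r}\rho^r(x)\mid\xi]\le C\lambda^{d/4}w(x)(1-r^2)^{-1/2}.$$

On $\mathcal G$, Lemma 4(i) gives $\int w\rho\le C\operatorname{Tr}g_E(H)$. Since $(1-r^2)^{-1/2}$ is integrable, the proposition follows. $\square$

**Proof of Theorem 3(b).** We have $\int_\lambda^{2\lambda}\mathsf D(E)\,dE\le\mathbb EN(3\lambda)\le C\lambda^\alpha$. Applying Proposition 10 on finitely many dyadic intervals gives the upper bound.

For the lower bound, take $M$ so large that $N_0(M\lambda/2)-N_0(2\lambda)\ge\lambda^\alpha$. Choose $f\in\mathcal T$ with $-f'\ge1_{[2,M/2]}$ and $f'$ supported in $[1,M]$. Then $\operatorname{Tr}f(H/\lambda)=-\int f'(u)N(\lambda u)\,du$, so

$$\operatorname{Var}\operatorname{Tr}f(H/\lambda)\le C\int_1^M\operatorname{Var}N(\lambda u)\,du .$$

Here $\int|\gamma^0|\ge\lambda^\alpha$ and $\int w|\gamma^0|\le C\lambda^\alpha$. So half the mass of $|\gamma^0|$ lies in a ball of radius $C\lambda^{1/\kappa}$, and Cauchy–Schwarz gives $\|\gamma^0\|_2^2\ge c\lambda^{\alpha+d/2}$. By Theorem 2(a), the left side is at least $c\lambda^{\alpha+d/2-2}$. Divide by $\lambda^\alpha$. $\square$

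### 6.3 Improving the Wegner estimate

Eigenfunctions with energy near $\lambda$ lie close to a deterministic space of dimension $o(m)$. Their mass can therefore be measured with random weights on the cubes. We choose weights that replace the Gaussian density in (15) by a wide uniform density. The next lemma justifies this reweighting.

**Lemma 11.** In a real separable Hilbert space, let $e_1,\dots,e_m$ be orthonormal and let $P$ be a deterministic orthogonal projection of rank $n$. Let $u_j\ge0$ be i.i.d. with $\mathbb Eu_j=1$ and $\mathbb Eu_j^2\le B$. Let $\Gamma\ge0$ be a random operator, which may depend on the $u_j$, such that almost surely

$$\Gamma_{jj}:=\langle e_j,\Gamma e_j\rangle\le1,\qquad\operatorname{Tr}\Gamma\le8m,\qquad\operatorname{Tr}(1-P)\Gamma\le\tau m .$$

Then
$$\mathbb E\sum_j\Gamma_{jj}\le4\,\mathbb E\sum_ju_j\Gamma_{jj}+Cm\sqrt{B(n/m+\tau)} .$$

*Proof.* The function $\Phi(y)=\min(y^2,1)$ is 2-Lipschitz and satisfies $y^2-y^4/4\le\Phi(y)\le y^2$. Write $v_j=\langle e_j,v\rangle$ and put

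$$\Xi=\sup\Big\{\sum_j(1-u_j)\Phi(v_j):v\in\operatorname{Ran}P,\ \|v\|^2\le8m\Big\}.$$

Let $\epsilon_j$ be independent random signs. Symmetrisation and the Rademacher contraction principle [12, Lemma 6.3 and Theorem 4.12] give

$$\mathbb E\,\Xi\le C\,\mathbb E\sup_v\sum_j\epsilon_ju_jv_j=C\sqrt{8m}\;\mathbb E\Big\|P\sum_j\epsilon_ju_je_j\Big\|\le C\sqrt{mBn}.$$

Now fix a realisation, and let $(\mu_k,\phi_k)$ be the eigenpairs of $\Gamma$. With fresh signs $\epsilon'_k$, set $\psi=\sum_k\epsilon_k'\sqrt{\mu_k}\,\phi_k$. Writing $\mathbb E'$ for the average over these signs,

$$\|\psi\|^2\le8m,\qquad\mathbb E'\psi_j^2=\Gamma_{jj},\qquad\mathbb E'\psi_j^4\le3\Gamma_{jj}^2,\qquad\mathbb E'\|(1-P)\psi\|^2\le\tau m .$$

Hence $\frac14\Gamma_{jj}\le\mathbb E'\Phi(\psi_j)\le\Gamma_{jj}$. Comparing $\psi$ with $P\psi$ gives

$$\sum_j\Phi(\psi_j)\le\sum_ju_j\Phi(\psi_j)+\Xi+2\Big(\sum_j(1-u_j)^2\Big)^{1/2}\|(1-P)\psi\| .$$

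Apply $\mathbb E'$ and then $\mathbb E$. $\square$

Let $P$ be the spectral projection of $H_0$ onto $[\lambda-\Delta_\lambda,\lambda+\Delta_\lambda]$, where $\Delta_\lambda=\sqrt\delta\,\lambda$. Let $n$ be its rank.

**Lemma 12.** Under (U), $n\le C\lambda^\alpha(\log\lambda)^{-1/8}$. Under (R), $n\le C\lambda^{\alpha-c}$ for some $c>0$.

*Proof.* We use the theorem of Bourgain and Klein [13, Theorem 1.1]. For $d\le3$ and bounded periodic $U$, it bounds the density of states of $-\Delta+U$ on $[E,E+\epsilon]$ by $C(\log1/\epsilon)^{-1/8}$, for $E\le E_0$ and $\epsilon\le\frac12$. The constant depends only on $d$, $E_0$ and a bound for $\|U\|_\infty$.

Take a centred cube of side $L=C\lambda^{1/\kappa}$ such that $V\ge4\lambda$ outside the concentric cube of side $L/2$. Let $N^{\rm D},N^{\rm N}$ be the Dirichlet and Neumann counting functions of $H_0$ on the larger cube. Let $\mathcal N$ be the integrated density of states for the periodic extension of $V$ from that cube.

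For $E\le3\lambda$, bracketing places both $N_0(E)$ and $L^d\mathcal N(E)$ between $N^{\rm D}(E)$ and $N^{\rm N}(E)$. Now localise with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported inside the larger cube and $\chi_2$ vanishes on the smaller one. The localisation error is $O(L^{-2})\le1$, and $V\ge4\lambda$ where $\chi_2\neq0$. So min–max gives $N^{\rm N}(E)\le N^{\rm D}(E+1)$. Therefore

$$n\le L^d\big(\mathcal N(\lambda+3\Delta_\lambda)-\mathcal N(\lambda-3\Delta_\lambda)\big).$$

Rescale lengths by $\sqrt{2\lambda}$ and energies by $1/\lambda$. By (U), the rescaled periodic potential is bounded uniformly in $\lambda$. The quoted theorem gives the first claim.

Under (R), bracket into unit cubes instead. Only $O(\lambda^{d/\kappa})$ cubes contribute, and on each of them $V$ oscillates by $O(\lambda^{\kappa'/\kappa})$. For $y,y'\le C\lambda$ we have $|y_+^{d/2}-(y')_+^{d/2}|\le C\lambda^{(d-1)/2}|y-y'|^{1/2}$. Counting eigenvalues of the Laplacian on a unit cube then gives, for $E\le3\lambda$,

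$$N_0(E)=c_d\sum_{z\in\mathbb Z^d}(E-V(z))_+^{d/2}+O\big(\lambda^{\alpha-(1-\kappa'/\kappa)/2}\big).$$

By the same Hölder bound, the sum changes by $O(\lambda^\alpha\delta^{1/4})$ across the window defining $P$. $\square$

**Proof of Theorem 3(a).** Realise $\xi=(\xi'+\xi'')/\sqrt2$ with independent white noises $\xi',\xi''$. Define the positive trace-class operator

$$\Gamma=h^{-d/2}\,\mathbb E[1_{\mathcal G}\,g_\lambda(H)\mid\xi'] .$$

Proposition 10 says that

$$\operatorname{Var}N(\lambda)\le C\,\mathbb E\operatorname{Tr}\Gamma+C/\lambda. \tag{16}$$

We check the three hypotheses of Lemma 11 for $(e_j)_{j\in J}$.

- Averaging over $\xi''(e_j)$ in (15) gives $\Gamma_{jj}\le\pi^{-1/2}\le1$.
- By (14), $\operatorname{Tr}\Gamma\le8\sum_{j\in J}\Gamma_{jj}\le8m$.
- On $\mathcal G$, if $|\lambda_k-\lambda|\le\eta$, then $\|(\mathsf R_0-\frac12)\psi_k\|\le C\delta$ by Lemma 4(i). On the range of $1-P$ we have $|\mathsf R_0-\frac12|\ge c\sqrt\delta$. Hence $\|(1-P)\psi_k\|^2\le C\delta$, and so $\operatorname{Tr}(1-P)\Gamma\le C\delta m$.

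For $T\ge1$, choose the weights

$$u_j=u(\xi'(e_j)),\qquad u=\frac{1_{[-T,T]}}{2T\varphi}.$$

They are i.i.d. and $\xi'$-measurable, with $\mathbb Eu_j=1$ and $\mathbb Eu_j^2\le\|u\|_\infty\le2e^{T^2/2}$. Averaging over $\xi'(e_j)$ in (15) gives

$$\mathbb E[u_j\Gamma_{jj}]\le h^{-d/2}\,\mathbb E\big[u_j\langle e_j,g_\lambda(H)e_j\rangle\big]\le1/T .$$

Put $\vartheta=n/m+\delta$, which tends to $0$ by Lemma 12, and take $T=\sqrt{\log(1/\vartheta)}$. Lemma 11 yields

$$\mathbb E\operatorname{Tr}\Gamma\le Cm\big(T^{-1}+\vartheta^{1/4}\big)\le Cm/T .$$

By (16) and $m\asymp\mathbb EN(\lambda)$,

$$R_{\rm h}(\lambda)\le C\big(\log(1/\vartheta)\big)^{-1/2}.$$

Lemma 12 gives $\vartheta\le C(\log\lambda)^{-1/8}$ under (U) and $\vartheta\le C\lambda^{-c}$ under (R). These are the two stated rates. $\square$
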